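# A short proof of Molnár's Wigner theorem for Hilbert modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár proved that a surjection of a Hilbert $M_d(\mathbb C)$-module which preserves the absolute value of the inner product is, up to a phase function, a module unitary (or possibly an antiunitary, if $d=1$). We give a short, self-contained proof. For $d\ge2$ the unitary is read off from the images of the vectors $(e,v,0,\dots,0)$, and the classical Wigner theorem is not needed. The case $d=1$ is also proved in full.

## 1. The theorem and earlier proofs

An *inner product module* over a $C^*$-algebra $A$ is a complex vector space $\mathcal H$ with a compatible left $A$-action and a map $[\cdot,\cdot]:\mathcal H\times\mathcal H\to A$, linear in the first variable, such that
$$[af,g]=a[f,g],\qquad [g,f]=[f,g]^*,\qquad [f,f]\ge0,$$
and $[f,f]=0$ only for $f=0$. A Hilbert module is a complete one. We put $|a|=(a^*a)^{1/2}$. A *phase* is a complex number of modulus one, and $x\sim y$ means that $x=cy$ for some phase $c$.

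**Theorem.** *Let $\mathcal H$ be an inner product module over $A=M_d(\mathbb C)$, and let $T:\mathcal H\to\mathcal H$ be any map with*
$$|[Tf,Tg]|=|[f,g]|\qquad(f,g\in\mathcal H).\tag{W}$$
*Then there is a map $U:\mathcal H\to\mathcal H$ with $Tf\sim Uf$ for all $f$, such that:*

* *if $d\ge2$, then $U$ is linear, $U(af)=aUf$ and $[Uf,Ug]=[f,g]$;*
* *if $d=1$, then either $U$ is linear and $[Uf,Ug]=[f,g]$, or $U$ is conjugate-linear and $[Uf,Ug]=[g,f]$.*

*If $T$ is surjective, then $U$ is bijective.*

This contains Molnár's main theorem [M1, Theorem 1]. That theorem assumes in addition that $\mathcal H$ is complete, that $T$ is surjective, and that $[g,h]=I$ for some $g,h\in\mathcal H$.

### Earlier work

* Molnár's original proof [M1] uses modular bases and a spectral theorem to build a Jordan automorphism of an operator algebra. It then applies Herstein's theorem on Jordan homomorphisms and Martindale's theorem on elementary operators.
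* In [M2] he removed the hypotheses of surjectivity and $[g,h]=I$. That proof uses the Bunce–Wright extension of Gleason's theorem and a theorem of Jacobson and Rickart. Modules of low dimension need a separate argument.
* Bakić and Guljaš extended the result to modules over the compact operators [BG1], and then over $C^*$-algebras of operators containing them [BG2]. Theirs is the simplest earlier approach I know. It applies the classical Wigner theorem to the Hilbert space $p\mathcal H$, where $p$ is a minimal projection, and passes from there to the whole module, excluding the conjugate-linear alternative. (I describe their method from memory and have not made a line-by-line comparison.)
* The case $d=1$ is Wigner's theorem. Elementary proofs include those of Bargmann [B], Simon, Mukunda, Chaturvedi and Srinivasan [SMCS], and Gehér [G].

### What is new

The contribution is the proof for $d\ge2$ in Section 3. I claim no novelty for the statement. The earlier proofs invoke a theorem with two outcomes (homomorphism or antihomomorphism, linear or conjugate-linear) and then eliminate one outcome. Here both stages disappear. In coordinates, the isometry is *defined* by
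$$T(e,v,0,\dots,0)\sim(Te,Vv,0,\dots,0),$$
and cancelling one scalar factor shows that it preserves inner products. The proof uses no outside theorem, no basis of the module, no limits, and no case distinction on the dimension of the module. It also yields the theorems of [BG1, BG2] (Section 5).

The case $d=1$, in Section 4, is a compressed form of Bargmann's argument. It is included to make the proof complete, and Section 3 does not use it.

Some ingredients of Section 3 have precedents. The use of $p\mathcal H$ comes from [BG1]. Fixing phases against a reference vector goes back to Wigner and Bargmann [B]. A comparison of coordinate phases like our Step 3 occurs in the low-dimensional case of [M2].

## 2. Two elementary facts

The following hold in any real or complex inner product space.

**(F1)** *If $\|x\|^2=\|y\|^2=|\langle x,y\rangle|$, then $x\sim y$.*

Indeed, choose a phase $c$ with $\langle x,cy\rangle=|\langle x,y\rangle|$. Then $\|x-cy\|^2=0$.

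**(F2)** *If $\langle Vx_j,Vx_k\rangle=\langle x_j,x_k\rangle$ for all $j,k\le n$, then the map $V$ preserves every linear relation among $x_1,\dots,x_n$. In particular, a map preserving all inner products is linear.*

Indeed, expanding gives $\|\sum\lambda_jVx_j\|^2=\|\sum\lambda_jx_j\|^2$.

We assume $\mathcal H\neq0$ from now on. The last assertion of the Theorem follows from the others: $U$ is injective, and its range is closed under scalar multiplication, so it contains the range of $T$.

## 3. Proof for $d\ge2$

**Coordinates.** Let $E_{jk}$ be the matrix units and put $K=E_{11}\mathcal H$. For $u,v\in K$ we have $[u,v]=E_{11}[u,v]E_{11}$, so $[u,v]=\langle u,v\rangle E_{11}$ defines a complex inner product on $K$.

For $f\in\mathcal H$ put $f_j=E_{1j}f\in K$. The map $f\mapsto(f_1,\dots,f_d)$ identifies $\mathcal H$ with $K^d$, its inverse being $(u_j)\mapsto\sum E_{j1}u_j$. A vector $u\in K$ becomes $(u,0,\dots,0)$. Matrices act by $(af)_j=\sum_k a_{jk}f_k$. Since $[f_j,g_k]=E_{1j}[f,g]E_{k1}$, the $(j,k)$ entry of $[f,g]$ is $\langle f_j,g_k\rangle$.

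**Step 1: the hypothesis in coordinates.** Taking $g=f$ in (W) gives $[Tf,Tf]=[f,f]$, that is,
$$\langle (Tf)_j,(Tf)_k\rangle=\langle f_j,f_k\rangle.\tag{1}$$
In particular, $T$ preserves the norm of each coordinate, so it maps $K$ into $K$.

For $u\in K$, squaring $|[Tu,Tf]|=|[u,f]|$ gives $[Tf,Tu][Tu,Tf]=[f,u][u,f]$, that is,
$$\langle (Tf)_j,Tu\rangle\,\langle Tu,(Tf)_k\rangle=\langle f_j,u\rangle\,\langle u,f_k\rangle.\tag{2}$$
Both identities remain true if $Tf$ or $Tu$ is multiplied by a phase.

Taking $k=j$ and $u=f_j$ in (2) gives $|\langle (Tf)_j,T(f_j)\rangle|=\|f_j\|^2$. By (F1),
$$(Tf)_j\sim T(f_j).\tag{3}$$

**Step 2: the isometry.** Fix a unit vector $e\in K$. By (3), for each $v\in K$ there is a vector $Vv\in K$ with
$$T(e,v,0,\dots,0)\sim(Te,Vv,0,\dots,0),\qquad Vv\sim Tv.$$
Apply (1) and (2) with $f=(e,v,0,\dots,0)$ and $(j,k)=(1,2)$, replacing $Tu$ by $Vu$. For all $u,v\in K$ we get
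$$\langle Te,Vv\rangle=\langle e,v\rangle,\qquad \langle Te,Vu\rangle\langle Vu,Vv\rangle=\langle e,u\rangle\langle u,v\rangle.$$
The first identity, with $u$ in place of $v$, says that the leading factors in the second are equal. If $u\not\perp e$, we cancel them and obtain
$$\langle Vu,Vv\rangle=\langle u,v\rangle\qquad(v\in K).\tag{4}$$

Now let $u\perp e$. Then (4) holds with $e$ or $u+e$ in place of $u$, and also $\|Vu\|=\|u\|$. So $V$ preserves all inner products among $u$, $e$ and $u+e$, and (F2) gives $Vu=V(u+e)-Ve$. By subtraction, (4) holds for this $u$ too.

Thus $V$ preserves all inner products, and it is linear by (F2).

**Step 3: the phases agree.** Fix $f\in\mathcal H$. By (3), $(Tf)_j=c_jVf_j$ for some phases $c_j$. Replace $Tu$ by $Vu$ in (2) and use (4):
$$c_j\overline{c_k}\,\langle f_j,u\rangle\langle u,f_k\rangle=\langle f_j,u\rangle\langle u,f_k\rangle\qquad(u\in K).$$
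Suppose that $f_j,f_k\ne0$. Take $u=f_j+f_k$ if $f_j\perp f_k$, and $u=f_j$ otherwise. The right side is then nonzero, so $c_j=c_k$. Hence
$$Tf\sim Uf,\qquad\text{where }\ Uf:=(Vf_1,\dots,Vf_d).$$
Since $V$ is linear, $U$ is linear and $U(af)=aUf$. By (4), $[Uf,Ug]=[f,g]$. ∎

## 4. Proof for $d=1$

Write $\langle\cdot,\cdot\rangle$ for $[\cdot,\cdot]$. By (W), $T$ preserves norms and orthogonality. By (W) and (F1), $T(\lambda x)\sim\lambda Tx$ for all $\lambda\in\mathbb C$.

Fix a unit vector $e$. For $u\perp e$ we have $|\langle T(e+u),Te\rangle|=1$, so there is a vector $Vu$ with
$$T(e+u)\sim Te+Vu,\qquad Vu\perp Te.$$
Comparing norms gives $\|Vu\|=\|u\|$. Since $Tu\perp Te$, we also have $|\langle Vu,Tu\rangle|=|\langle e+u,u\rangle|=\|u\|^2$. Hence $Vu\sim Tu$ by (F1).

For $u,v\perp e$, put $z=\langle u,v\rangle$ and $w=\langle Vu,Vv\rangle$. Applying (W) to the pairs $(u,v)$ and $(e+u,e+v)$ gives
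$$|w|=|z|,\qquad |1+w|=|1+z|.$$
Therefore $w\in\{z,\bar z\}$. So $V$ preserves the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$, and it is real-linear by (F2).

It also follows that $\langle V(iu),Vu\rangle=\pm i\|u\|^2$, whence $\|V(iu)\mp iVu\|^2=0$. Thus $e^\perp$ is the union of the two real subspaces
$$\{u:V(iu)=iVu\}\quad\text{and}\quad\{u:V(iu)=-iVu\}.$$
A vector space is never the union of two proper subspaces. Hence $V(\lambda u)=\sigma(\lambda)Vu$ for all $\lambda$ and $u$, where $\sigma$ is either the identity or complex conjugation.

Define
$$U(\lambda e+u)=\sigma(\lambda)Te+Vu\qquad(\lambda\in\mathbb C,\ u\perp e).$$
This map is $\sigma$-linear and preserves norms, so $\langle Ux,Uy\rangle=\sigma(\langle x,y\rangle)$ by polarization. For $\lambda=0$ we already know that $Tu\sim Uu$. For $\lambda\ne0$,
$$T(\lambda e+u)\sim\lambda\,T(e+u/\lambda)\sim\sigma(\lambda)\bigl(Te+V(u/\lambda)\bigr)=U(\lambda e+u).$$
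This completes the proof of the Theorem. ∎

## 5. Remarks

**1. Why no conjugate-linear case arises for $d\ge2$.** Take $f=(x,y,0,\dots,0)$. Multiply the $(1,2)$ case of (2) by the $(2,1)$ case of (1), and use (3). The result is that $T|_K$ preserves the triple product $\langle x,u\rangle\langle u,y\rangle\langle y,x\rangle$. This is Bargmann's invariant [B], which linear isometries preserve and conjugate-linear ones conjugate. Step 2 is thus related to the fact that triple products determine a finite family of pairwise nonorthogonal vectors up to phases and a unitary [CW, Theorem 2.2].

**2. The theorems of Bakić and Guljaš.** The conclusion for $d\ge2$ holds for every $C^*$-algebra $A$ of operators on a Hilbert space $L$, with $\dim L\ge2$, that contains the compact operators [BG1, BG2]. Section 3 proves this as well.

Take the matrix units $E_{jk}\in A$ of an orthonormal basis of $L$ whose index set contains $1$ and $2$. Define $K$ and $f_j$ as before. The entries of $[f,g]$ are still $\langle f_j,g_k\rangle$, so each $f$ is determined by its coordinates. Every finitely supported family in $K$ occurs as a family of coordinates.

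Steps 1–3 then apply unchanged and give a phase $\varphi(f)$ with $(Tf)_j=\varphi(f)Vf_j$ for all $j$. Put $Uf=\overline{\varphi(f)}\,Tf$. By (4), $[Uf,Ug]$ and $[f,g]$ have the same entries, so they are equal. The expansion in (F2), with coefficients in $\mathbb C$ or $A$, shows that $U$ is linear and $A$-linear.

**3. The real case.** In a real inner product space the phases are $\pm1$, and Section 4 gives $w=z$ at once. Omitting the paragraph on $V(iu)$ and taking $\sigma$ to be the identity proves the real Wigner theorem [M1, Theorem 3].
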